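\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\calclayout

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\Pic{\mathrm{Pic}}
\def\Tot{\mathrm{Tot}}
\def\rH{\mathrm{H}}
\def\sH{\mathsf{H}}
\def\sN{\mathsf{N}}
\def\bP{\mathbb{P}}
\def\bA{\mathbb{A}}
\def\bQ{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}

\title[Manin's Conjecture close to the Fano case]{Counterexamples to Manin's Conjecture with Picard rank two or with a single negative curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over every number field the thin set version of Manin's Conjecture fails for smooth degenerations of Fano varieties of Picard rank two, including a degeneration of $\bP^2\times\bP^4$. It also fails, in every dimension at least three, for a smooth rational variety whose anticanonical divisor is big and has positive degree on all curves but one.
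\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $k$, equipped with an anticanonical height. For a subset $Z\subset X(k)$ put
\[
\sN(Z,B)=\#\{\,x\in X(k)\setminus Z \mid \sH_{-K_X}(x)\le B\,\}.
\]
When $X$ is a rational Fano variety, Manin's Conjecture (\cite{FMT89,BM90}) in its thin set version (\cite{Peyre03,LST22}) asserts that $\sN(Z,B)\sim cB(\log B)^{\rho(X)-1}$ for a suitable thin set $Z$. Peyre \cite{Peyre03} proposed the wider setting of \emph{almost Fano} varieties, for which $-K_X$ is only required to be big, $\rH^1(X,\cO_X)$ and $\rH^2(X,\cO_X)$ vanish, and $\Pic(X_{\overline k})$ has no torsion. A smooth projective rational variety is almost Fano as soon as $-K_X$ is big.

Lehmann and Tanimoto \cite{LT26} recently showed that this setting is too wide. They constructed a rational almost Fano threefold with the following property.

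\begin{defi}
We say that $X$ has \emph{excess growth} over $k$ if for every thin set $Z\subset X(k)$ there exist $c>0$ and $\epsilon>0$ such that $\sN(Z,B)>cB^{1+\epsilon}$ for all large $B$.
\end{defi}

Their threefold is far from Fano. It has Picard rank $19$, and $-K_X$ is negative on a family of curves covering a divisor. One could therefore hope that the conjecture survives for varieties which are Fano up to a small defect. We show that it does not, for three natural ways of measuring the defect: the Picard rank, the deformation type, and the number of curves on which $-K_X$ fails to be positive.

We call $X$ a \emph{smooth degeneration} of $Y$ if there is a smooth projective family over $\bA^1$ whose fiber over $0$ is $X$ and whose other fibers are all isomorphic to $Y$.

\begin{theo}\label{theo:ranktwo}
For every $n\ge 23$ there is a smooth projective rational $n$-fold $X$ over $\bQ$ such that:
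\begin{enumerate}
\item $X$ has geometric Picard rank $2$, and $-K_X$ is big and movable;
\item $X$ is a smooth degeneration of a Fano variety; and
\item $X$ has excess growth over every number field.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:onecurve}
For every $n\ge3$ there is a smooth projective rational $n$-fold $X$ over $\bQ$ containing a smooth rational curve $C$ such that:
\begin{enumerate}
\item $-K_X$ is big, and the base locus of $|-K_X|$ has dimension one;
\item $-K_X\cdot\Gamma>0$ for every irreducible curve $\Gamma\neq C$ on $X_{\overline{\bQ}}$; and
\item $X$ has excess growth over every number field.
\end{enumerate}
\end{theo}

Neither the Picard rank in Theorem~\ref{theo:ranktwo} nor the number of exceptional curves in Theorem~\ref{theo:onecurve} can be lowered without reaching the Fano case itself. Indeed, a big anticanonical divisor is ample if the Picard rank is one, and by the basepoint-free theorem it is also ample if it is positive on every curve.

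If one only asks for a wrong power of $\log B$, there is a much smaller example of Picard rank two. Here the predicted order of growth is $B\log B$.

\begin{theo}\label{theo:product}
For every $m\ge4$ there is a smooth degeneration $X$ of $\bP^2\times\bP^m$ over $\bQ$, rational and with $-K_X$ big and movable, such that for every number field $k$ and every thin set $Z\subset X(k)$ there is a constant $c>0$ with
\[
\sN(Z,B)>cB(\log B)^{7/2}
\]
for all large $B$.
\end{theo}

We do not settle the conjecture for Fano or weak Fano varieties. Theorems~\ref{theo:ranktwo} and~\ref{theo:onecurve} come from Zariski dense collections of subvarieties with Fujita invariant greater than $1$, and no such collection exists when $-K_X$ is big and nef (\cite{HJ17}). As in \cite{LT26}, our $\epsilon$ depends on $Z$.

We follow the plan of \cite[Section 5.1]{LST22} and \cite{LT26}: we find a variety $S$ with too many points of small anticanonical height, and we transfer them to a variety $X$ on which $-K_X$ is big. In those papers $X$ is a $\bP^1$-bundle over $S$. Our $X$ compactifies a vector bundle over $S$ in such a way that the projection $X\dashrightarrow S$ is not a morphism. This is what keeps the negative locus small.

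For Theorem~\ref{theo:ranktwo}, $S$ is birational to the relative $\Pic^3$ of the family of plane quartics, and the accumulating subvarieties are images of the universal curve under multiplication maps. As in \cite{LT26}, we use \cite{CDJLZ22} to show that they escape every thin set. For Theorem~\ref{theo:onecurve}, $S$ is a rational surface with several elliptic fibrations, similar to the surface in \cite{LT26}. Theorem~\ref{theo:product} has a different cause: plane cubics of Mordell--Weil rank at least $9$ do not form a thin set.

\section{Preliminaries}

We fix a number field $k$. Our varieties are constructed over $\bQ$ and then regarded over $k$. We write $\bP(\mathcal E)$ for the bundle of \emph{lines} in a vector bundle $\mathcal E$ and $\Tot(\mathcal E)$ for its total space. If $\mathcal E$ has rank $r$ on $T$ and $\xi$ is the class of $\cO(1)$, then, suppressing pullbacks,
\begin{equation}\label{eq:canonical}
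-K_{\bP(\mathcal E)}=-K_T+c_1(\mathcal E)+r\xi .
\end{equation}

\subsection{Thin sets}

Let $X$ be smooth and geometrically integral. A subset of $X(k)$ is thin if and only if it is contained in a set
\begin{equation}\label{eq:thin}
Z_0(k)\cup\bigcup_{i=1}^{l}f_i(Y_i(k)),
\end{equation}
where $Z_0\subsetneq X$ is closed, each $Y_i$ is normal and geometrically integral, and each $f_i:Y_i\to X$ is finite and surjective of degree at least $2$. Thinness is a birational notion. By Hilbert's irreducibility theorem, $X(k)$ is not thin when $X$ is rational. See \cite[Chapter 3]{Serre}.

A \emph{congruence neighborhood} of $x\in X(k)$ is the set of rational points in an open neighborhood of $x$ in $\prod_{v\in\Sigma}X(k_v)$, where $\Sigma$ is a finite set of finite places. We collect three standard facts.

\begin{lemm}\label{lemm:thin}
Let $Z$ be the set \eqref{eq:thin}.
\begin{enumerate}
\item Let $g:U\dashrightarrow X$ be a rational map from a smooth geometrically integral variety. If the corresponding point of $X(k(U))$ is not in $Z_0$ and lifts to no $Y_i(k(U))$, then $g^{-1}(Z)$ is thin in $U(k)$. This applies when $g$ is dominant with geometrically irreducible generic fiber.
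\item If $X$ is birationally identified with $S\times\bA^r$ and $S$ is rational, then for some $a\in k^r$ the preimage of $Z$ under $s\mapsto(s,a)$ is thin in $S(k)$.
\item There is a thin set $Z'$ such that every point of $X(k)\setminus Z'$ has a congruence neighborhood disjoint from $Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The pullback of $f_i$ to the domain of $g$ has no rational section. So each of its irreducible components is non-dominant or has degree at least $2$.

(2) Choose birational coordinates $s$ on $S$. Each $Y_i$ is birational over $X$ to a hypersurface $F_i(s,a,y)=0$, with $F_i$ irreducible of degree at least $2$ in $y$. By Hilbert's theorem there is a Zariski dense set of $a\in k^r$ for which all the $F_i(s,a,y)\in k[s,y]$ remain irreducible of the same degree in $y$. Apply (1) to a general such $a$.

(3) Let $Z'$ consist of $Z_0(k)$ and the points $x$ for which some $f_i^{-1}(x)$ is not the spectrum of a field of degree $\deg f_i$. This set is thin by \cite[Section 3.3]{Serre}. If $x\notin Z'$, the theorems of Jordan and Chebotarev give finite places $v_i$ with $x\notin f_i(Y_i(k_{v_i}))$. The claim follows because $f_i(Y_i(k_v))$ and $Z_0(k_v)$ are closed in $X(k_v)$ for every $v$.
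\end{proof}

\subsection{Counting points on vector bundles}

Heights are defined by adelic metrics and are taken relative to $k$, so that $\bP^d(k)$ has $\asymp T^{d+1}$ points with $\sH\le T$. We use the following observation twice. Two adelic metrics on a line bundle over a quasi-projective variety $U$ agree on the $v$-integral points for almost all $v$. Hence they define comparable heights on the rational points of any compact subset of $U(\bA_k)$.

In this subsection $S$ is a smooth projective rational variety, $\cN$ is a globally generated vector bundle on $S$, and $X$ is a smooth projective variety containing $\Tot(\cN)$ as an open subset.

\begin{lemm}\label{lemm:fibers}
Let $Z\subset X(k)$ be thin. Every $s_0\in S(k)$ outside a thin set has a congruence neighborhood $\Omega$ with the following property. Uniformly for $s\in\Omega$, the fiber $\cN_s$ contains $\gg\sH_{\det\cN}(s)$ points $x\in X(k)\setminus Z$ with
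\[
\sH_{-K_X}(x)\ll \sH_{-K_S}(s)\,\sH_{\det\cN}(s).
\]
\end{lemm}

\begin{proof}
Take $Z'$ as in Lemma~\ref{lemm:thin}(3). By Lemma~\ref{lemm:thin}(2), for $s_0$ outside a thin set the fiber $\cN_{s_0}$ contains a rational point $x_0\notin Z'$. Choose a global section $\nu$ of $\cN$ with $\nu(s_0)=x_0$, and fix an adelic metric on $\cN$. Since $x_0\notin Z'$, there are a congruence neighborhood $\Omega$ of $s_0$ and radii $r_v>0$, almost all equal to $1$, such that $\nu(s)+\psi\notin Z$ whenever $s\in\Omega$ and $\psi\in\cN_s$ satisfies $\|\psi\|_v\le r_v$ for all $v$.

Normalize Haar measure on $\cN_s\otimes\bA_k$ so that $\cN_s$ has covolume $1$. The box defined by these inequalities has volume $\asymp\sH_{\det\cN}(s)$, and so does the box obtained by scaling its archimedean factors by $1/2$. By the pigeonhole principle the smaller box contains $\gg\sH_{\det\cN}(s)$ elements which are congruent modulo $\cN_s$. Subtracting one of them from each gives that many admissible vectors $\psi$.

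All the points $\nu(s)+\psi$ lie in a fixed compact subset of $\Tot(\cN)(\bA_k)$. On $\Tot(\cN)$ the divisor $-K_X$ is the pullback of $-K_S+\det\cN$, which gives the height bound.
\end{proof}

\begin{defi}
An \emph{accumulating map} is an injective morphism $\sigma:U\to S$, where $d\geq 1$ and $U\subset\bP^d_k$ is open with complement of codimension at least $2$, such that
\[
\sigma^*\cO_S(-K_S)\cong\cO(\delta),\qquad \sigma^*\det\cN\cong\cO(e),\qquad \delta\le d,\qquad \delta+e>0 .
\]
\end{defi}

\begin{prop}\label{prop:criterion}
If the union of the sets $\sigma(U(k))$ over all accumulating maps is not thin in $S(k)$, then $X$ has excess growth over $k$.
\end{prop}

\begin{proof}
Given a thin set $Z$, choose an accumulating map $\sigma$ and $t_0\in U(k)$ such that Lemma~\ref{lemm:fibers} applies to $s_0=\sigma(t_0)$. For $v$ in a large finite set of places let $\Theta_v\subset U(k_v)$ be a small closed ball around $t_0$. For the other $v$ let $\Theta_v$ be the set of points whose reduction avoids the closure of $\bP^d\setminus U$. Then $\Theta=\prod_v\Theta_v$ is compact in $U(\bA_k)$, and $\sigma$ maps its rational points into $\Omega$.

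Since $\bP^d\setminus U$ has codimension at least $2$, Ekedahl's sieve \cite[Lemma 3.3 and Proposition 3.4]{BBL16} shows that the rational points in $\Theta$ have a positive density in $\bP^d(k)$, ordered by height. So for large $T$ there are $\gg T^{d+1}$ such points $t$ with $T/2<\sH(t)\le T$. They satisfy $\sH_{-K_S}(\sigma(t))\asymp T^\delta$ and $\sH_{\det\cN}(\sigma(t))\asymp T^e$. Lemma~\ref{lemm:fibers} now yields $\gg T^{d+1+e}$ points of $X(k)\setminus Z$ of height $\ll T^{\delta+e}$. This proves the claim with $\epsilon=(d+1-\delta)/(\delta+e)$.
\end{proof}

\subsection{Degenerating a product}

The next construction is the usual degeneration of an extension to a direct sum.

\begin{lemm}\label{lemm:degeneration}
Let $T$ be a smooth rational Fano variety of geometric Picard rank $1$, and let
\[
0\to\cK\to\cO_T^{\oplus(m+1)}\xrightarrow{\ \phi\ }\cG\to0
\]
be an exact sequence of non-zero vector bundles, with $\cK$ of rank at least $2$. Then $X=\bP(\cK\oplus\cG)$ is a smooth degeneration of $T\times\bP^m$. It is rational of geometric Picard rank $2$, and $-K_X$ is big and movable. It contains $\Tot(\cN)$ as an open subset, where $\cN$ is the globally generated bundle $\cG\otimes\cO(1)$ on $S=\bP(\cK)$.
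\end{lemm}

\begin{proof}
On $T\times\bA^1$ consider the kernel of the surjection $\cO^{\oplus(m+1)}\oplus\cG\to\cG$ given by $(y,w)\mapsto\phi(y)-tw$. It is trivial for $t\neq0$ and equals $\cK\oplus\cG$ for $t=0$. Its projectivization is the required family.

By \eqref{eq:canonical} we have $-K_X=-K_T+(m+1)\xi$. Since $\cK^\vee$ is globally generated, $|\xi|$ has no base points outside $\bP(\cG)$, which has codimension at least $2$. Thus $-K_X$ is movable. It is big because $\xi$ is effective and $-K_T+\eta\xi$ is ample for small $\eta>0$. Finally, a line in $\cK\oplus\cG$ which is not contained in $\cG$ is the graph of a linear map from a line in $\cK$ to $\cG$. So $X\setminus\bP(\cG)=\Tot(\cN)$.
\end{proof}

\section{Construction of the example of Picard rank two}

\subsection{Constructing $S$}

Put $V_d=\rH^0(\bP^2,\cO(d))$. Let $N=N(3;2,3)$ be the moduli space of stable Kronecker modules $A\to B\otimes V_1$ with $\dim A=2$ and $\dim B=3$. We use the following known facts; see \cite{Drezet88,DM11,Iena,BF24}.
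\begin{itemize}
\item $N$ is a smooth Fano sixfold of geometric Picard rank $1$. It carries a universal module $\cA\to\cB\otimes V_1$, and there is an exact sequence
\[
0\to\cO_N\to\mathcal End(\cA)\oplus\mathcal End(\cB)\to\cA^\vee\otimes\cB\otimes V_1\to T_N\to0 .
\]
\item The ideal of a non-collinear subscheme $\zeta\subset\bP^2$ of length $3$ has a resolution $0\to A\otimes\cO(-3)\to B\otimes\cO(-2)\to I_\zeta\to0$, the last map being given by the $2\times2$ minors. This identifies the variety of such subschemes with a dense open subset $N^\circ\subset N$. In particular $N$ is rational.
\item The induced map $\cA\otimes V_1\to\cB\otimes V_2$ is injective on every fiber. Its cokernel $\mathcal Q$ is thus a vector bundle of rank $12$.
\end{itemize}
These constructions are all defined over $\bQ$. We set
\[
\mathcal E=\mathcal Q\otimes\det\cA\otimes(\det\cB)^{-1},\qquad S=\bP(\mathcal E).
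\]
The minors define a map $\mathcal E\to V_4\otimes\cO_N$ which identifies the fiber at $\zeta\in N^\circ$ with $\rH^0(I_\zeta(4))$. Hence the part of $S$ over $N^\circ$ is
\[
S^\circ=\{(\zeta,C)\in N^\circ\times\bP^{14}\mid \zeta\subset C\},
\]
where $\bP^{14}$ is the space of plane quartics. Let $q:S^\circ\to\bP^{14}$ be the projection.

\begin{lemm}\label{lemm:KS}
We have $\cO_{S^\circ}(-K_S)\cong q^*\cO(12)$.
\end{lemm}

\begin{proof}
Write $a=c_1(\cA)$ and $b=c_1(\cB)$. Then $-K_N=3(2b-3a)$ and $c_1(\mathcal E)=6b-3a+12(a-b)=K_N$. By \eqref{eq:canonical} we get $-K_S=12\xi$. On $S^\circ$ the class $\xi$ is that of $q^*\cO(1)$.
\end{proof}

\subsection{Constructing accumulating maps}

Let $\cC=\{(C,P)\mid P\in C\}\subset\bP^{14}\times\bP^2$ be the universal quartic. It is a $\bP^{13}$-bundle over $\bP^2$. If $C$ is geometrically integral and $P$ is a smooth point of $C$, we consider the line bundles of degree $3$
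\[
L_j=\cO_C\bigl((4j-1)P\bigr)\otimes\omega_C^{\otimes(1-j)},\qquad j\in\mathbb Z .
\]
Let $\cC_j\subset\cC$ be the open set of such pairs with $\rH^1(C,L_j)=0$. For these pairs $h^0(L_j)=1$, so $L_j\cong\cO_C(\zeta_j)$ for a unique effective Cartier divisor $\zeta_j$ of degree $3$. It is not contained in a line, since $\omega_C=\cO_C(1)$ and $\rH^0(\omega_C(-\zeta_j))=0$. By cohomology and base change we obtain a morphism
\[
\sigma_j:\cC_j\to S^\circ,\qquad (C,P)\mapsto(\zeta_j,C).
\]

\begin{lemm}\label{lemm:codim}
For $j\ge2$ the complement of $\cC_j$ has codimension at least $2$ in every fiber of $\cC\to\bP^2$.
\end{lemm}

\begin{proof}
We work over $\mathbb C$. By $\mathrm{PGL}_3$-equivariance it is enough to bound the codimension in $\cC$. The pairs with $C$ not integral have codimension $3$, and those with $P$ singular have codimension $2$. By Serre duality, any other pair outside $\cC_j$ satisfies
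\begin{equation}\label{eq:special}
\omega_C^{\otimes j}\cong\cO_C\bigl((4j-1)P+Q\bigr)
\end{equation}
for a smooth point $Q\in C$. This point is unique because $C$ has positive arithmetic genus.

First consider smooth curves. By \cite[Theorem 1.1]{Schmitt18}, the locus in $\mathcal M_{g,n}$ where $\omega^{\otimes j}\cong\cO(\sum m_ip_i)$ has dimension at most $2g-2+n$, and at most $2g-3+n$ if some $m_i$ is not divisible by $j$. We apply this with $g=3$, taking $(m_i)=(4j)$ if $Q=P$ and $(m_i)=(4j-1,1)$ if $Q\ne P$. In both cases the bound is $5$. A pointed curve has at most an $8$-dimensional family of embeddings as a plane quartic. So the smooth pairs satisfying \eqref{eq:special} form a set of dimension at most $13=\dim\cC-2$.

The singular quartics form a divisor in $\bP^{14}$. It therefore suffices to show that on a fixed integral $C$ the relation \eqref{eq:special} cannot hold for general $P$. If it does, then $P\mapsto Q$ is a rational self-map $\theta$ of $C$. Pulling back the invariant differentials of the generalized Jacobian gives $(4j-1)\alpha+\theta^*\alpha=0$ for all $\alpha\in\rH^0(\omega_C)$. So $\theta$ is non-constant and preserves all ratios $\alpha/\alpha'$. These generate the function field of $C$, and thus $\theta$ is the identity. Then $4j\alpha=0$ for all $\alpha$, a contradiction.
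\end{proof}

We will use the following result.

\begin{theo}[{\cite[Theorem 1.3]{CDJLZ22}}]\label{theo:cdjlz}
Let $J$ be an abelian variety over a finitely generated field $K$ of characteristic $0$, and let $\Lambda\subset J(K)$ be a Zariski dense subgroup. Let $W_i\to J$ be finitely many finite surjective morphisms from normal geometrically integral varieties, none of them \'etale. Then there is a coset of a finite index subgroup of $\Lambda$ no element of which lifts to any $W_i(K)$.
\end{theo}

\begin{prop}\label{prop:quartics}
The set $\bigcup_{j\ge2}\sigma_j(\cC_j(k))$ is not thin in $S(k)$.
\end{prop}

\begin{proof}
Let $Z\subset S(k)$ be as in \eqref{eq:thin}. Put $F=k(\bP^{14})$, let $\Gamma$ be the generic quartic over $F$, and let $J=\Pic^3_{\Gamma/F}$. Since $\mathrm{Sym}^3\Gamma\to J$ is birational, we have $k(S)=F(J)$. Let $W_i\to J$ be the normalization of $J$ in $k(Y_i)$. Choose a dense open set $J^\circ\subset J$ which is identified with an open subset of the generic fiber of $q$ disjoint from $Z_0$.

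Put $K=k(\cC)=F(\Gamma)$ and let $P\in\Gamma(K)$ be the tautological point. The map $\sigma_j$ corresponds to
\[
L_j=L_0+jD\in J(K),\qquad D=[4P-K_\Gamma]\in\Pic^0_\Gamma(K).
\]
We will find $j\ge2$ such that $L_j$ lies in $J^\circ$ and lifts to no $W_i(K)$. Then $\sigma_j^{-1}(Z)$ is thin by Lemma~\ref{lemm:thin}(1). As $\cC_j$ is rational, this gives $\sigma_j(\cC_j(k))\not\subset Z$.

Let $M$ be the product of the degrees of the $f_i$. We only consider $j$ divisible by $M$, and we separate the covers into three kinds.

\textbf{Case 1:} $W_i$ is not geometrically integral over $F$. Then $W_i(K)$ is empty, because $W_i$ is normal and $F$ is algebraically closed in $K$.

\textbf{Case 2:} $W_i$ is geometrically integral and \'etale over $J$. Regard $L_j$ as a morphism $\Gamma\to J$. Geometrically it is a translate of $4j-1$ times an Abel--Jacobi map, so its image on geometric fundamental groups is $(4j-1)\pi_1(J_{\overline F})$. Since $4j-1$ is prime to $\deg f_i\geq 2$, this image is not contained in a subgroup of index $\deg f_i$. Thus $L_j$ does not lift to $W_i(K)$.

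\textbf{Case 3:} $W_i$ is geometrically integral and not \'etale over $J$. We treat all these covers at once. Give $J_K$ the origin $L_0$ and let $\Lambda=\{L_j\mid j\in M\mathbb Z\}$. This subgroup is Zariski dense. Otherwise a non-zero multiple of $D$ would lie in a proper abelian subvariety, which is necessarily defined over $\overline F$. That is impossible, since $P$ is generic and $\Gamma$ generates its Jacobian. Theorem~\ref{theo:cdjlz} now gives an infinite arithmetic progression of $j\in M\mathbb Z$ for which $L_j$ lifts to none of these covers.

The points $L_j$ with $j\ge2$ in this progression are still Zariski dense in $J_K$, so one of them lies in $J^\circ$.
\end{proof}

\subsection{Counting points}

\begin{proof}[Proof of Theorem \ref{theo:ranktwo}]
Put $m=n-6\ge17$. Choose an ample divisor $H$ on $N$ such that $\mathcal E^\vee(H)$ is globally generated. This bundle has rank $12$ on a sixfold, so it is generated by $m+1\ge18$ general sections. Hence $\cK=\mathcal E(-H)$ is a subbundle of $\cO_N^{\oplus(m+1)}$, and $\bP(\cK)=S$. Lemma~\ref{lemm:degeneration} gives a smooth degeneration $X$ of the Fano variety $N\times\bP^m$ which satisfies (1) and (2).

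Fix $j\ge2$ and $P\in\bP^2(k)$, and let $U\subset\bP^{13}$ be the fiber of $\cC_j$ over $P$. Its complement has codimension at least $2$ by Lemma~\ref{lemm:codim}. The composition $q\circ\sigma_j|_U$ is the linear embedding of $U$ in $\bP^{14}$. So $\sigma_j|_U$ is injective, and Lemma~\ref{lemm:KS} gives $\delta=12\le13=d$. Also $e\ge0$, because $\cN$ is globally generated. Thus $\sigma_j|_U$ is an accumulating map. Part (3) follows from Propositions~\ref{prop:quartics} and~\ref{prop:criterion}.
\end{proof}

\section{Construction of the example with one negative curve}

\subsection{Constructing $S$}

Let $\ell_1,\dots,\ell_6\subset\bP^2_\bQ$ be lines, no three of them concurrent. Let $S_0$ be the blow-up of the $15$ points $p_{ij}=\ell_i\cap\ell_j$. We denote by $E_{ij}$ the exceptional curves and by $D_i$ the strict transform of $\ell_i$, and we put $D=\bigcup_i D_i$.

For $I\subset\{1,\dots,6\}$ of size $3$, the two triangles $\bigcup_{i\in I}\ell_i$ and $\bigcup_{j\notin I}\ell_j$ span a pencil of cubics with nine distinct base points. Blowing these up gives a relatively minimal elliptic surface with two fibers of type $I_3$. The surface $S_0$ is its blow-up at the six nodes of those fibers. Let $\pi_I:S_0\to\bP^1$ be the induced fibration. The curves $E_{ij}$ with $i\in I$ and $j\notin I$ are sections of $\pi_I$.

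\begin{lemm}\label{lemm:sixlines}
\leavevmode
\begin{enumerate}
\item For each $I$ there is an automorphism $\tau_I$ of $S_0$ over $\bQ$ which preserves $D$ and acts on the generic fiber of $\pi_I$ as a translation of infinite order.
\item The $D_i$ are the only irreducible curves contracted by every $\pi_I$.
\item The group $\pi_1((S_0\setminus D)_{\mathbb C})$ has order at most $2$, and a loop around any $D_i$ generates it.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Fix $i\in I$. The three sections $E_{ij}$ with $j\notin I$ meet the same component of an $I_3$ fiber. Taking one of them as the origin, the other two specialize to distinct elements of $\mathbb G_m(\bQ)\setminus\{1\}$. One of these is not $-1$, so the corresponding section has infinite order. Translation by it extends to the relatively minimal surface and preserves each fiber. It permutes the nodes and the components of the two triangles, so it lifts to $S_0$ and preserves $D$.

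(2) Each $E_{ij}$ is a section of some $\pi_I$. One fiber of $\pi_I$ is supported on the curves $D_i$ and $E_{ii'}$ with $i,i'\in I$. So any further curve contracted by every $\pi_I$ would miss all the $D_i$ and $E_{ij}$. Its image in $\bP^2$ would miss $\ell_1$, which is absurd.

(3) The complement of a nodal plane curve has abelian fundamental group (\cite{Fulton80,Deligne81}). So our group is abelian and generated by loops $\mu_i$ around the $D_i$. A loop around $E_{ij}$ has class $\mu_i+\mu_j$ and is trivial in $S_0\setminus D$. These relations force all the $\mu_i$ to be equal and of order at most $2$.
\end{proof}

The next proof adapts the double fibration method of Corvaja and Zannier \cite{CZ17}; see also \cite{Demeio21}. The analogous statement for a different surface is the key step in \cite{LT26}.

\begin{prop}\label{prop:sixlines}
The set $R$ of $k$-points of $S_0$ lying on $(-1)$-curves defined over $k$ is not thin.
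\end{prop}

\begin{proof}
Suppose that $R$ lies in a set \eqref{eq:thin}, chosen with as few covers as possible. We claim that every $f_i$ is \'etale outside $D$.

If not, purity and Lemma~\ref{lemm:sixlines}(2) give an $I$ such that the branch divisor of some $f_i$ has a component which dominates $\bP^1$ under $\pi_I$. Call a cover \emph{horizontal} if it has this property, and \emph{vertical} otherwise. For all but finitely many $t\in\bP^1(k)$ the fiber $F_t$ of $\pi_I$ satisfies the following conditions.
\begin{itemize}
\item $F_t$ is an elliptic curve not contained in $Z_0$, and $\tau_I$ acts on it as a translation of infinite order. Here we use the uniform bound on torsion \cite{Merel96}.
\item Every vertical cover is \'etale over $F_t$.
\item The preimage of $F_t$ in a horizontal cover is smooth, and all its geometric components have genus at least $2$. Indeed, over the generic point of $\bP^1$ these components are conjugate, so each is ramified over a curve of genus one.
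\end{itemize}
Fix such a $t$ and put $M=(\max_i\deg f_i)!$. A component of an \'etale cover of $F_t$ which has a $k$-point is a translate of an isogeny. So the set of points of $F_t(k)$ which lift to a vertical cover is stable under translation by $M\cdot F_t(k)$. Suppose that $x\in R\cap F_t(k)$ lifts to no vertical cover. Then the same is true of the infinitely many points $\tau_I^{Mr}(x)\in R$, for $r\in\mathbb Z$. By Faltings' theorem \cite{Faltings83}, only finitely many of them lie in $Z_0$ or lift to a horizontal cover. This is a contradiction. Thus, after adding finitely many fibers to $Z_0$, we can discard the horizontal covers. This contradicts minimality and proves the claim.

By Lemma~\ref{lemm:sixlines}(3) every $f_i$ is now a double cover branched along all of $D$. Take $I=\{1,2,3\}$. The curves $\tau_I^r(E_{14})$ are distinct $(-1)$-curves isomorphic to $\bP^1_k$, so one of them, say $E$, is not contained in $Z_0$. It meets $D$ transversally in two points, and so it lifts to no $Y_i$. By Lemma~\ref{lemm:thin}(1) the set \eqref{eq:thin} does not contain $E(k)$, although $E(k)\subset R$.
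\end{proof}

Choose two general points $O_1,O_2\in\bP^2(\bQ)$ and let $S$ be the blow-up of $S_0$ at both. The projections from $O_1$ and $O_2$ present $S$ as the blow-up of $\bP^1\times\bP^1$ at $16$ rational points, namely the images of the $p_{ij}$ and of the line $O_1O_2$. These points have distinct first coordinates. We write the $i$-th point as $\{t_i=\lambda_i=0\}$, where $t_i$ is a linear form on the first factor and $\lambda_i$ is a linear form in the coordinates $u_0,u_1$ of the second.

\subsection{Constructing $X$}

Fix $n\ge3$ and consider the bundle
\[
X_0=\bP\bigl(\cO^{\oplus(n-1)}\oplus\cO(16)\bigr)\to\bP^1 .
\]
Let $F$ be the class of a fiber and $\xi$ the class of $\cO(1)$. The trivial summands give sections $u_0,\dots,u_{n-2}$ of $\xi$. Their common zero locus is a section $C_0$ with $\xi\cdot C_0=-16$. The subvarieties
\[
\Pi_i=\{t_i=\lambda_i(u_0,u_1)=0\},\qquad 1\le i\le16,
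\]
are hyperplanes in distinct fibers, and each meets $C_0$ in one point. Let $\beta:X\to X_0$ be the blow-up of their union. We write $G_i$ for the exceptional divisors and $C$ for the strict transform of $C_0$. The set $\beta^{-1}(C_0)$ is the union of $C$ and $16$ curves contracted by $\beta$.

\begin{proof}[Proof of Theorem \ref{theo:onecurve}]
By \eqref{eq:canonical} we have $-K_X=M_1+M_2$, where
\[
M_1=\xi+16F-\sum_iG_i,\qquad M_2=(n-1)\xi+2F .
\]
Consider the sections $u_l\prod_it_i$ and $t\lambda_i\prod_{i'\ne i}t_{i'}$ of $\xi+16F$, where $t$ is any linear form on $\bP^1$. They vanish on $\bigcup_i\Pi_i$ and generate its ideal away from $C_0$. Hence $|M_1|$ has no base points outside $\beta^{-1}(C_0)$. The same clearly holds for $|M_2|$. Moreover $M_2$ is big, since $\xi$ is effective and $\xi+17F$ is ample on $X_0$. We also have $-K_X\cdot C=2-16n<0$, so $C$ lies in the base locus of $|-K_X|$. This proves (1).

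A curve contracted by $\beta$ has anticanonical degree $1$. Any other irreducible curve $\Gamma\ne C$ is not contained in $\beta^{-1}(C_0)$, so $M_1$, $\xi$ and $F$ have non-negative degree on it. The last two degrees do not both vanish, since $\xi+17F$ is ample on $X_0$. Thus $-K_X\cdot\Gamma>0$, which proves (2).

The open set $\{(u_0,u_1)\ne(0,0)\}$ of $X_0$ is the total space of the bundle $\cO(0,1)^{\oplus(n-3)}\oplus\cO(16,1)$ on $\bP^1\times\bP^1$. It meets the $\Pi_i$ in the fibers over our $16$ points. Its preimage in $X$ is therefore $\Tot(\cN)$, where $\cN$ is the pullback of this globally generated bundle to $S$.

Let $E\cong\bP^1_k$ be the strict transform in $S$ of a $(-1)$-curve of $S_0$ defined over $k$. Then $\delta=-K_S\cdot E\le1$. The number $\delta+e$ is the degree of $-K_X$ on the copy of $E$ in the zero section, and this is positive by (2). So the inclusion of $E$ is an accumulating map with $d=1$. Part (3) follows from Propositions~\ref{prop:sixlines} and~\ref{prop:criterion}.
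\end{proof}

\section{Construction of the degeneration of $\bP^2\times\bP^m$}

\subsection{Constructing $S$ and $X$}

The cubic forms
\[
x^3,\qquad xy^2+y^3,\qquad xz^2,\qquad y^2z+yz^2,\qquad z^3
\]
have no common zero. Let $W$ be their span. Together with $m-4$ copies of the zero form, they define a surjection $\phi:\cO_{\bP^2}^{\oplus(m+1)}\to\cO_{\bP^2}(3)$. Let $X$, $S$ and $\cN$ be given by Lemma~\ref{lemm:degeneration}. Writing $F_u\in W$ for the cubic form attached to a vector $u$, we have
\[
S=\{(p,[u])\in\bP^2\times\bP^m\mid F_u(p)=0\},\qquad \cO_S(-K_S)=\cO(0,m),\qquad \cN=\cO(3,1).
\]

\begin{lemm}\label{lemm:ranknine}
The points $(p,[u])\in S(k)$ for which $F_u=0$ is a smooth curve of Mordell--Weil rank at least $9$ do not form a thin set.
\end{lemm}

\begin{proof}
By Lemma~\ref{lemm:thin}(2) we may assume $m=4$. A general cubic form $F$ can be moved into $W$ by four successive substitutions:
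\begin{itemize}
\item $x\mapsto x+\alpha y+\beta z$, to remove the monomials $x^2y$ and $x^2z$;
\item $y\mapsto y+\gamma z$, to remove $xyz$;
\item a scaling of $z$, to make the coefficients of $y^2z$ and $yz^2$ equal;
\item a scaling of $x$, to make the coefficients of $xy^2$ and $y^3$ equal.
\end{itemize}
The resulting projective transformation $g_F$ depends rationally on $[F]$, and it is the identity for general $F\in W$. So we obtain a rational retraction $r:\bP^9\dashrightarrow\bP(W)$. Its generic fiber has a smooth rational point and is therefore geometrically irreducible.

Let $U$ be the variety of tuples $(E,p_1,\dots,p_9)$, where $E=\{F=0\}$ is a smooth plane cubic and $p_i\in E$. It is birational to $(\bP^2)^9$. Define $g:U\dashrightarrow S$ by sending a tuple to $(g_F(p_1),g_F(E))$. This map is dominant. Its geometric generic fiber is fibered over that of $r$ with fibers $E^8$, so it is irreducible. By Lemma~\ref{lemm:thin}(1), $g^{-1}(Z)$ is thin for every thin $Z\subset S(k)$.

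The nine classes $\cO_E(3p_i)\otimes\cO_E(-1)$ are independent in the Jacobian of $E$ over $k(U)$, as one sees by moving one $p_i$ at a time. By N\'eron's specialization theorem \cite[Section 11.1]{SerreMW}, they remain independent at all points of $U(k)$ outside a thin set. Since $U$ is rational, some point of $U(k)$ in the domain of $g$ avoids both this set and $g^{-1}(Z)$. Its image is a point of the required kind outside $Z$.
\end{proof}

\subsection{Counting points}

We use the following theorem of Bentkus and G\"otze (\cite{BG97}; see also \cite[Theorem 1.3]{BG99}). If $Q$ is a positive definite real quadratic form in $r\ge9$ variables and $a\in\mathbb R^r$, then there is a constant $c_Q>0$ such that
\begin{equation}\label{eq:BG}
\#\{\lambda\in\mathbb Z^r\mid Q(\lambda-a)\le T\}=c_QT^{r/2}+O(T^{r/2-1})\qquad(T\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:product}]
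The geometric assertions follow from Lemma~\ref{lemm:degeneration}. Let $Z\subset X(k)$ be thin. By Lemma~\ref{lemm:ranknine} we can apply Lemma~\ref{lemm:fibers} to a point $s_0=(p,[u])$ such that $E=\{F_u=0\}$, with origin $p$, is an elliptic curve of rank at least $9$. For finite $v$ the group $E(k_v)$ is profinite. Hence there is a subgroup $\Lambda\cong\mathbb Z^9$ of $E(k)$ with $\Lambda\times\{[u]\}\subset\Omega$.

On this set $\sH_{-K_S}$ is bounded, since $-K_S$ is trivial on $E\times\{[u]\}$. On the other hand $\cN$ has degree $9$ on this curve. The theory of the N\'eron--Tate height gives
\[
\log\sH_{\cN}(\lambda,[u])=Q(\lambda-a)+O(1),\qquad \lambda\in\Lambda,
\]
for a positive definite form $Q$ on $\Lambda\otimes\mathbb R$ and some $a\in\Lambda\otimes\mathbb R$. By \eqref{eq:BG}, if $A$ is a large enough constant, then for all large $T$ there are $\gg T^{7/2}$ elements $\lambda$ with $T-A<Q(\lambda-a)\le T$. By Lemma~\ref{lemm:fibers}, each of them contributes $\gg \exp(T)$ points of $X(k)\setminus Z$ of height $\ll \exp(T)$. Taking $T=\log B-A'$ for a suitable constant $A'$, we obtain $\sN(Z,B)\gg B(\log B)^{7/2}$.
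\end{proof}

\begin{thebibliography}{CDJLZ22}

\bibitem[BM90]{BM90} V.~V. Batyrev and Yu.~I. Manin, \emph{Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. 286 (1990).

\bibitem[BF23]{BF24} P. Belmans and H. Franzen, \emph{On Chow rings of quiver moduli}, arXiv:2307.01711.

\bibitem[BG97]{BG97} V. Bentkus and F. G\"otze, \emph{On the lattice point problem for ellipsoids}, Acta Arith. 80 (1997).

\bibitem[BG99]{BG99} V. Bentkus and F. G\"otze, \emph{Lattice point problems and distribution of values of quadratic forms}, Ann. of Math. 150 (1999).

\bibitem[BBL16]{BBL16} M. Bright, T.~D. Browning, and D. Loughran, \emph{Failures of weak approximation in families}, Compos. Math. 152 (2016); arXiv:1506.01817.

\bibitem[CDJLZ22]{CDJLZ22} P. Corvaja, J.~L. Demeio, A. Javanpeykar, D. Lombardo, and U. Zannier, \emph{On the distribution of rational points on ramified covers of abelian varieties}, Compos. Math. 158 (2022).

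\bibitem[CZ17]{CZ17} P. Corvaja and U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017).

\bibitem[Del81]{Deligne81} P. Deligne, \emph{Le groupe fondamental du compl\'ement d'une courbe plane n'ayant que des points doubles ordinaires est ab\'elien}, S\'eminaire Bourbaki, Exp. 543, Lecture Notes in Math. 842, Springer, 1981.

\bibitem[Dem21]{Demeio21} J.~L. Demeio, \emph{Elliptic fibrations and the Hilbert property}, Int. Math. Res. Not. (2021).

\bibitem[Dre88]{Drezet88} J.-M. Dr\'ezet, \emph{Cohomologie des vari\'et\'es de modules de hauteur nulle}, Math. Ann. 281 (1988).

\bibitem[DM11]{DM11} J.-M. Dr\'ezet and M. Maican, \emph{On the geometry of the moduli spaces of semi-stable sheaves supported on plane quartics}, Geom. Dedicata 152 (2011).

\bibitem[Fal83]{Faltings83} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

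\bibitem[FMT89]{FMT89} J. Franke, Yu.~I. Manin, and Y. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. 95 (1989).

\bibitem[Ful80]{Fulton80} W. Fulton, \emph{On the fundamental group of the complement of a node curve}, Ann. of Math. 111 (1980).

\bibitem[HJ17]{HJ17} C.~D. Hacon and C. Jiang, \emph{On Fujita invariants of subvarieties of a uniruled variety}, Algebr. Geom. 4 (2017).

\bibitem[Ien13]{Iena} O. Iena, \emph{On the singular sheaves in the fine Simpson moduli spaces of $1$-dimensional sheaves supported on plane quartics}, arXiv:1305.2400.

\bibitem[LST22]{LST22} B. Lehmann, A.~K. Sengupta, and S. Tanimoto, \emph{Geometric consistency of Manin's conjecture}, Compos. Math. 158 (2022).

\bibitem[LT26]{LT26} B. Lehmann and S. Tanimoto, \emph{A counterexample to Manin's Conjecture for almost Fano varieties}, arXiv:2611.08890.

\bibitem[Mer96]{Merel96} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).

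\bibitem[Pey03]{Peyre03} E. Peyre, \emph{Points de hauteur born\'ee, topologie ad\'elique et mesures de Tamagawa}, J. Th\'eor. Nombres Bordeaux 15 (2003).

\bibitem[Ser92]{Serre} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Ser97]{SerreMW} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\end{thebibliography}

\end{document}
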